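\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable Limits for the Parabolic Anderson Model]{\bfseries Stable Limits for the Parabolic Anderson Model with Stable Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spatial averages of the parabolic Anderson model with $\alpha$-stable white noise have an $\alpha$-stable limit at every fixed noise strength. The limit is symmetric whenever the noise has jumps of both signs. We also find the limit law in the critical weak-noise regime. The main tool is a coupling of noises which differ by a dilation or a reflection of one large jump.
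\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

A centred stable law of index $\alpha\in(1,2)$ is determined, up to scale, by a skewness parameter $\varrho\in[-1,1]$. Its L\'evy measure and the logarithm of its characteristic function are
$$
\nu_\varrho(dz)=\frac{\alpha(1+\varrho\sgn z)}{2|z|^{1+\alpha}}\,dz,\qquad
\psi_\varrho(\theta)=\int\big(e^{i\theta z}-1-i\theta z\big)\,\nu_\varrho(dz).
$$
Let $N$ be a Poisson random measure on $(0,\infty)\times\R^d\times\R$ with intensity $ds\,dy\,\nu_\varrho(dz)$, and let $\widetilde N$ be its compensated version. Then $L(ds,dy)=\int z\,\widetilde N(ds,dy,dz)$ is an $\alpha$-stable space-time white noise. The parabolic Anderson model with noise strength $\beta>0$ is the equation
\begin{equation}\label{pam}
\partial_tu=\tfrac12\Delta u+\beta u\dot L,\qquad u(0,\cdot)=1.
\end{equation}
Throughout we assume that $1<\alpha<2\wedge(1+2/d)$. The bound $\alpha<1+2/d$ says that the heat kernel $g_s(y)=(2\pi s)^{-d/2}e^{-|y|^2/2s}$ can be integrated against $L$. By the solution of \eqref{pam} we mean the limit of the Picard iteration, cf.\ \cite{BCL,Ch}:
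\begin{equation}\label{series}
u(t,y)=1+\sum_{n\ge1}\beta^n\int_{0<s_1<\dots<s_n<t}\ \prod_{i=1}^ng_{s_{i+1}-s_i}(y_{i+1}-y_i)\prod_{i=1}^nL(ds_i,dy_i),
\end{equation}
where $(s_{n+1},y_{n+1})=(t,y)$. Convergence of the series is part of Lemma \ref{lem1} below. We fix $t>0$, write $B_R$ for the ball of radius $R$, and study
$$
S_R=\int_{B_R}\big(u(t,y)-1\big)\,dy\qquad\text{as }R\to\infty.
$$

For Gaussian white noise and $d=1$, Huang, Nualart and Viitasaari \cite{HNV} proved that $R^{-1/2}S_R$ is asymptotically normal. A similar theorem for the wave equation with L\'evy noise of finite variance is due to Balan and Zheng \cite{BZ}. For stable noise, a stable limit was obtained recently in \cite[Theorem 1.1]{HT}. There the jumps have one sign only, and the strength $\beta=\beta_R$ has to vanish so fast that
\begin{equation}\label{weak}
\beta_R^\alpha\log R\longrightarrow0.
\end{equation}
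The counterpart of the central limit theorem of \cite{HNV} for \eqref{pam} is left as \cite[Open question 1]{HT}: \emph{does $S_R$, suitably normalized, have an $\alpha$-stable limit when $\beta$ is fixed}? Open questions 2 and 3 of that paper concern jumps of both signs and the critical regime. For fixed $\beta$, no finite number of terms of \eqref{series} determines the size of $S_R$. Moreover, large values come in clusters, since each large jump amplifies the later jumps near it.

The following constants will appear in our results. For $p\ge1$ we have
$$
\int g_s(y)^p\,dy=\kappa_ps^{\gamma_p-1},\qquad \gamma_p=1-\frac{d(p-1)}2,\qquad \kappa_p=p^{-d/2}(2\pi)^{-d(p-1)/2}.
$$
Put $\gamma=\gamma_\alpha\in(0,1)$, $\kappa=\kappa_\alpha$ and $D=d\,\kappa\,\Gamma(\gamma)\,t^\gamma$.

\begin{theorem}\label{main}
Fix $\beta>0$ and $\varrho\in(-1,1]$. There are numbers $a_R>0$ such that for all $\theta\in\R$,
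\begin{equation}\label{limit}
\lim_{R\to\infty}\Ee\, e^{i\theta S_R/a_R}=
\begin{cases}
e^{\psi_1(\theta)},&\varrho=1;\\
e^{\psi_0(\theta)},&|\varrho|<1.
\end{cases}
\end{equation}
They satisfy
\begin{equation}\label{norm}
a_R^\alpha=|B_R|\exp\Big\{\big(1+\gamma+o(1)\big)\big(\gamma^{-\gamma}D\beta^\alpha\log R\big)^{1/(1+\gamma)}\Big\}.
\end{equation}
\end{theorem}

Thus the answer is affirmative. The normalization, which is defined exactly in \eqref{aR}, exceeds the usual $|B_R|^{1/\alpha}$ by more than any power of $\log R$. An arbitrarily small proportion of negative jumps makes the limit symmetric.

The exponent $1/(1+\gamma)$ is known from the work of Chong and Kevei \cite{CK}. For noises with positive jumps, they bound $x^\alpha\Pp(u(t,y)>x)$ from above and below by $\exp\{C(\log x)^{1/(1+\gamma)}\}$, with two different constants $C$. Such bounds do not give regular variation, which is what a limit theorem requires.

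The passage from \eqref{weak} to Theorem \ref{main} can be described explicitly.

\begin{proposition}\label{crit}
Let $\varrho\in[-1,1]$, and let $\beta=\beta_R>0$ satisfy $\beta_R^\alpha\log R\to\lambda\in[0,\infty)$. Then for all $\theta\in\R$,
\begin{equation}\label{critlim}
\lim_{R\to\infty}\Ee\exp\Big(\frac{i\theta S_R}{\beta_R|B_R|^{1/\alpha}}\Big)
=\exp\bigg(t\sum_{n\ge0}\frac{(\lambda D)^n}{n!\,\Gamma(2+n\gamma)}\,\psi_{\varrho^{n+1}}(\theta)\bigg).
\end{equation}
\end{proposition}

The limit is again $\alpha$-stable. The case $\lambda=0$ extends the stable limit under \eqref{weak} to jumps of both signs, and the case $\lambda>0$ settles the critical regime.

\begin{example}
Let $d=1$ and $\alpha=3/2$, so that $\gamma=3/4$. For fixed $\beta$, Theorem \ref{main} holds with
$$
a_R=R^{2/3}\exp\big\{(c+o(1))\,\beta^{6/7}t^{3/7}(\log R)^{4/7}\big\}
$$
for a numerical constant $c>0$. If $|\varrho|<1$, the skewness of the law \eqref{critlim} equals $\varrho$ at $\lambda=0$ and tends to $0$ as $\lambda\to\infty$.
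\end{example}

The proof of Theorem \ref{main} does not compute the tails of $u$ precisely. We split the noise into its small and its large jumps, and use that $u$ is an affine function of each large jump. When the local mass is very large, each very large jump nearby turns out to act on it as a factor. Dilating such a jump, with the rest of the noise unchanged, gives regular variation. Reflecting it gives symmetry. This is carried out in Section \ref{s2}. Theorem \ref{main} and Proposition \ref{crit} are proved in Section \ref{s3}.

\section{Tails of Local Masses}\label{s2}

This section deals with the mass of the solution in one block. Distances in $\R^d$ are taken in the maximum norm. Constants may depend on $d,\alpha,\varrho,t$ and on an upper bound for $\beta$; in the proof of Theorem \ref{tail} they may depend on $\beta$ itself.

Choose $\delta>0$ such that $\alpha-2\delta>1$ and $q:=\alpha+2\delta<2\wedge(1+2/d)$. Set
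$$
\varepsilon=\frac{\delta}{5d+6},\qquad x_R=|B_R|^{1/\alpha},\qquad \ell=\lfloor x_R^\varepsilon\rfloor,\qquad r=\lceil(\log R)^2\rceil.
$$
For $\Lambda\subset\R^d$, let $u^\Lambda$ be the series \eqref{series} with the noise restricted to $(0,t)\times\Lambda$. For bounded $A\subset\R^d$ put
$$
M(A,\Lambda)=\int_A\big(u^\Lambda(t,y)-1\big)\,dy.
$$
For $j\in\Z^d$ let $Q_j=j+[0,1)^d$, $\Lambda_j=j+[-r,r]^d$ and $Y_j=M(Q_j,\Lambda_j)$. The points of $\{0,\dots,\ell-1\}^d$ are called \emph{sites}, and $W$ is the sum of $Y_j$ over all sites. Define
$$
T(x)=\frac{x^\alpha\,\Pp(|W|>x)}{\ell^d},\qquad
T^*(x)=\sup_{x'>0}T(x')\Big(\frac{x'}x\wedge\frac x{x'}\Big)^\delta,\qquad
U(x)=\frac{\ell^d\,T^*(x)}{x^\alpha}.
$$
By definition, for all $x,v>0$,
\begin{equation}\label{potter}
T^*(vx)\le(v\vee v^{-1})^\delta\,T^*(x),\qquad
\Pp(|W|>vx)\le v^{-\alpha}(v\vee v^{-1})^\delta\,U(x).
\end{equation}

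\begin{theorem}\label{tail}
Fix $\beta>0$ and $\varrho\in(-1,1]$. Let $(w_+,w_-)=(1,0)$ if $\varrho=1$, and $w_+=w_-=1/2$ otherwise. If $R\to\infty$ and $x=x_R^{1+o(1)}$, then
\begin{equation}\label{tail1}
\log T^*(x)\sim(1+\gamma)\big(\gamma^{-\gamma}D\beta^\alpha\log R\big)^{1/(1+\gamma)},
\end{equation}
and for every $v>0$,
\begin{equation}\label{tail2}
\Pp(\pm W>vx)=\big(w_\pm v^{-\alpha}+o(1)\big)\,U(x).
\end{equation}
\end{theorem}

\begin{remark}
An $n$-fold stable integral typically has a tail of order $x^{-\alpha}(\log x)^{n-1}$, see \cite{SS}. The lower bound in \eqref{tail1} comes from a term of \eqref{series} whose order $n$ grows like $(\log x)^{1/(1+\gamma)}$.
\end{remark}

Two lemmas precede the proof. They adapt known devices: the separate treatment of small and large jumps, and size-biasing; cf.\ \cite{BCL,BL,Ch,CK}. From now on $\nu=\nu_\varrho$, and a \emph{jump} is an atom $e=(s,y,z)$ of $N$ with $s<t$ and $|z|>1$. Note that $\nu(|z|>1)=1$. A \emph{chain} $\e=(e_1,\dots,e_n)$ is a non-empty finite set of jumps, listed in order of time. We write
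$$
g(\e)=\prod_{i=2}^ng_{s_i-s_{i-1}}(y_i-y_{i-1}),\qquad
f_A(\e)=g(\e)\int_Ag_{t-s_n}(y-y_n)\,dy,
$$
and $\mu_K=\int_{|z|>K}z\,\nu(dz)$.

\begin{lemma}\label{lem1}
The series defining $u^\Lambda$ converges in $L^1$, and
\begin{equation}\label{expand}
M(A,\Lambda)=V(\emptyset)+\sum_{\e}\beta^nz_1\cdots z_n\,V(\e),
\end{equation}
where the sum runs over the chains located in $\Lambda$. The coefficients depend only on the space-time positions of the chain and on the atoms of $N$ with $y\in\Lambda$ and $|z|\le1$. For fixed positions and every $\eta>0$,
\begin{equation}\label{Vb}
\|V(\emptyset)\|_q\le C\beta|A|,\qquad \|V(\e)\|_q\le C_\eta(1+\eta)^nf_A(\e).
\end{equation}
If $\Lambda=\R^d$, then also
\begin{equation}\label{Vc}
\|V(\e)-f_A(\e)\|_q\le\big((1+C\beta)^{n+1}-1\big)f_A(\e).
\end{equation}
Finally,
\begin{equation}\label{trunc}
\Ee|M(A,\R^d)-M(A,\Lambda)|\le C\beta|A|\,e^{-\operatorname{dist}(A,\Lambda^c)}.
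\end{equation}
\end{lemma}

\begin{proof}
Write $L=L^\flat+\sum_ez\,\delta_{(s,y)}$, where $L^\flat$ is the compensated noise of the atoms with $|z|\le1$, minus $\mu_1\,ds\,dy$. It is independent of the jumps, on which we condition. For predictable $H$, the Burkholder--Davis--Gundy inequality, the bound $q\le2$ and Minkowski's inequality give
\begin{equation}\label{bdg}
\Big\|\int H\,dL^\flat\Big\|_q\le C\Big(\iint\|H\|_q^q\,ds\,dy\Big)^{1/q}+C\iint\|H\|_q\,ds\,dy.
\end{equation}
Insert the decomposition of $L$ into \eqref{series}. Each resulting term uses a chain of $n\ge0$ jumps, and $j_0,\dots,j_n$ integrations against $\beta L^\flat$ in the $n+1$ time gaps. Let $\tau_0,\dots,\tau_n$ be the lengths of these gaps.

We apply \eqref{bdg} to one integration at a time. Since
$$
g_s(w)g_{\tau-s}(y-w)=g_\tau(y)\,g_{s(\tau-s)/\tau}(w-sy/\tau),
$$
we have
$$
\int g_s(w)^qg_{\tau-s}(y-w)^q\,dw\le\kappa_q\big(s^{\gamma_q-1}+(\tau-s)^{\gamma_q-1}\big)g_\tau(y)^q.
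$$
Hence $j$ integrations in a gap of length $\tau$ multiply the heat kernel across that gap (or the constant $1$, in the first gap) by at most $b_j(\tau)$, where $b_0=1$ and
$$
b_{j+1}(\tau)^q=C\beta^q\int_0^\tau\big(s^{\gamma_q-1}+(\tau-s)^{\gamma_q-1}\big)b_j(s)^q\,ds.
$$
The second term of \eqref{bdg} has been absorbed here by H\"older's inequality. By induction, $b_j(\tau)\le(C\beta\tau^{\gamma_q/q})^j(j!)^{-\gamma_q/q}$, so that $\sum_{j\ge1}b_j(\tau)\le C\beta\tau^{\gamma_q/q}$.

Now sum over $j_0,\dots,j_n$ and integrate over $A$. This gives \eqref{Vc}. It also gives \eqref{Vb}, because
$$
\prod_{i=0}^n\big(1+C\beta\tau_i^{\gamma_q/q}\big)\le\exp\big(C(n+1)^{1-\gamma_q/q}\big)\le C_\eta(1+\eta)^n.
$$
The expected sum of $|z_1\cdots z_n|f_A(\e)$ over chains of length $n$ is $|A|(Ct)^n/n!$, and the same holds pointwise without the factor $|A|$. So all series converge absolutely in $L^1$, and \eqref{expand} follows.

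In each term of $u-u^\Lambda$ at a point $y\in A$, the path $y_1,\dots,y_n,y$ has length at least $\operatorname{dist}(A,\Lambda^c)$. Moreover, $e^{|w|}g_s(w)\le Cg_{2s}(w)$ for $s\le t$. The estimates above use only the modulus of the deterministic integrand. Repeating them with $Cg_{2s}$ in place of $g_s$ proves \eqref{trunc}.
\end{proof}

We shall use the following consequence. Let $\Lambda$ be bounded and $K>0$, and condition on the atoms with $y\in\Lambda'$ and $|z|>K$. The rest of the noise is independent and centred, so every term which involves it has conditional mean zero. This is classical for bounded integrands and bounded $z$, and it passes to the limit by the bounds above. Therefore:

\medskip\noindent
(P) \emph{The conditional expectation of $u^\Lambda$ is the series \eqref{series} for the noise $\sum_{|z|>K}z\,\delta_{(s,y)}-\mu_K\,ds\,dy$ on $\Lambda\cap\Lambda'$. It is a finite sum over time-ordered sets of these atoms, in which $g_s$ is replaced by a Feynman--Kac kernel lying between $e^{-\beta|\mu_K|s}g_s$ and $e^{\beta|\mu_K|s}g_s$.}

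\medskip\noindent
In particular $\Ee M(A,\Lambda)=0$. If $\varrho=1$, taking $\Lambda'=\Lambda$ and $K\downarrow0$ shows that $u^\Lambda\ge0$.

Given a function $\zeta\ge0$ on $\{|z|>1\}$, put
$$
m_p=\int_{|z|>1}\zeta^p\,d\nu,\qquad w(\e)=f_A(\e)\prod_{i=1}^n\zeta(z_i),\qquad Z=\sum_\e w(\e).
$$
For $\zeta(z)=(1+\eta)\beta|z|$, Lemma \ref{lem1} yields
\begin{equation}\label{major}
\Ee\big(|M(A,\Lambda)|^q\,\big|\,\text{jumps}\big)^{1/q}\le C_\eta\big(\beta|A|+Z\big),
\end{equation}
and here $Z$ may be restricted to the chains in $\Lambda$.

\begin{lemma}\label{lem2}
Let $\sigma=e^{m_1t}-1$, and let $\varphi\ge0$ be increasing and concave on $[0,\infty)$. Then
\begin{equation}\label{spine}
\Ee\sum_\e w\,\varphi(Z-w)\le\sigma|A|\,\varphi(\sigma|A|)+\Ee\sum_\e\Big(w\,\varphi(\sigma w)+\sigma w\,\varphi\big((1+\sigma)w\big)\Big),
\end{equation}
where $w=w(\e)$. If $|A|\le1$ and $m_1$ is bounded, then for every $\eta>0$, uniformly in $p\in[1,\alpha]$,
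\begin{equation}\label{mom}
\Ee Z^p\le C_\eta\,m_p\exp\Big\{(1+\eta)\,t\,\big(\kappa_p\Gamma(\gamma_p)m_p\big)^{1/\gamma_p}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
By the Chapman--Kolmogorov equation, integrating over all ways of inserting at least one further jump into a given chain multiplies its weight by $\sigma$. Similarly, $\Ee Z=\sigma|A|$. Thus, if a fixed chain $\e$ is added to $N$, the mean of $Z-w(\e)$ becomes
$$
\sigma|A|+\sigma w(\e)+(1+\sigma)\sum_{\emptyset\ne\e'\subsetneq\e}w(\e').
$$
Apply the multivariate Mecke formula \cite[Chapter 4]{LP}, Jensen's inequality and the subadditivity of $\varphi$. In the terms with $\e'$, integrate out $\e\setminus\e'$. This proves \eqref{spine}.

Since $Z\varphi(Z)\le\sum w\varphi(w)+\sum w\varphi(Z-w)$, the choice $\varphi(v)=v^{p-1}$ gives $\Ee Z^p\le Cm_1^p+C\,\Ee\sum w^p$. Here $m_1^p\le m_p$. By Dirichlet's integral, the integral of $f_A^p$ over the positions of a chain of length $n+1$ is at most $|A|J_n(p)$, where
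\begin{equation}\label{J}
J_n(p)=\frac{t\,\big(\kappa_p\Gamma(\gamma_p)t^{\gamma_p}\big)^n}{\Gamma(2+n\gamma_p)}.
\end{equation}
Hence $\Ee\sum w^p\le\sum_{n\ge0}m_p^{n+1}J_n(p)$. The inequality $v^s/\Gamma(1+s)\le(1+\eta)^{-s}e^{(1+\eta)v}$ now gives \eqref{mom}.
\end{proof}

The lattice $\Z^d$ splits into $(2r+1)^d$ classes, within each of which the $Y_j$ are independent and centred. By the von Bahr--Esseen inequality \cite{vBE}, \eqref{major} and \eqref{mom}, every finite $I\subset\Z^d$ satisfies
\begin{equation}\label{sum}
\Ee\Big|\sum_{j\in I}Y_j\Big|^p\le Cr^d\sum_{j\in I}\Ee|Y_j|^p\le C_p\,\beta^pr^d\,|I|,\qquad1\le p<\alpha.
\end{equation}
This remains true if each $Q_j$ is replaced by a subset.

\begin{proof}[Proof of Theorem \ref{tail}]
Let $\mathcal I=[x_R^{1-\varepsilon},x_R^{1+\varepsilon}]$. The estimates in Steps 1--5 are uniform for $x$ within a bounded factor of $\mathcal I$. Set
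$$
h=\frac1{\log\log R},\qquad K=e^{1/h^2},\qquad K'=e^{1/h^3},
$$
and
$$
a=\alpha\beta^\alpha\kappa\,\Gamma(\gamma),\qquad n_x=\big(a\,(t/\gamma)^\gamma\log x\big)^{1/(1+\gamma)}.
$$
Both $K$ and $(K'/K)^h$ grow faster than any power of $\log R$.

\medskip\noindent
\emph{Step 1: upper bound for $T^*$.} Let $0<\theta\le\delta$. By Markov's inequality and \eqref{sum},
\begin{equation}\label{markov}
T(x')\le Cr^d\,(x')^\theta\,\Ee|Y_0|^{\alpha-\theta},\qquad x'>0.
\end{equation}
Hence $T^*(x)\le Cr^dx^\theta\,\Ee|Y_0|^{\alpha-\theta}$. Take $\theta=n_x/\log x$ and $p=\alpha-\theta$. For $\zeta=(1+\eta)\beta|z|$ we have $m_p=(1+\eta)^p\beta^p\alpha/\theta$. Use \eqref{major}, \eqref{mom} and $\gamma_p\ge\gamma$. As $\eta$ is arbitrary,
$$
\log T^*(x)\le\theta\log x+(1+o(1))\,t\,(a/\theta)^{1/\gamma}=(1+\gamma+o(1))\,n_x.
$$

\medskip\noindent
\emph{Step 2: lower bound for $T^*$.} Choose at least $(\ell/r)^d/C$ integer translates $C_i$ of $[0,r/2]^d$, at distance more than $2r$ from each other and from the complement of $[0,\ell)^d$. Condition on the jumps with $|z|>K$ in these cubes. By (P), the conditional expectation of $W$ is a sum of i.i.d.\ variables $X_i$, one for each cube, and $\Ee\sum|X_i|\le C\ell^d=o(x)$. The events $\{|X_i|>3x,\ \sum_{i'\ne i}|X_{i'}|\le x\}$ are disjoint. So \eqref{potter} and Jensen's inequality give
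\begin{equation}\label{jensen}
C\,U(x)\ge\Ee\Big(\frac{|W|}x-1\Big)_+\ge\Pp\Big(\Big|\sum X_i\Big|>2x\Big)\ge\frac{\ell^d}{Cr^d}\,\Pp(|X_1|>3x).
\end{equation}
Since $|\mu_K|\le CK^{1-\alpha}$, property (P) also shows that, for large $R$,
$$
X_1=V_1(\emptyset)+\sum_\e V_1(\e)\prod_{e_i\in\e}\beta z_i,\qquad|V_1(\emptyset)|\le1,\qquad\tfrac12g(\e)\le V_1(\e)\le2g(\e).
$$
The sum is over chains of jumps with $|z|>K$ in $C_1$. For the lower bound on $V_1$, note that $\Lambda_j\supset C_1$ whenever $j$ is within $r/4$ of the last point of the chain.

Fix a small $\eta>0$ and let $n=\lfloor n_x\rfloor$. Let $\Gamma_\eta=\int_\eta^\infty s^{\gamma-1}e^{-s}ds$, let $\bar\gamma$ be the mean of the density $s^{\gamma-1}e^{-s}/\Gamma_\eta$ on $(\eta,\infty)$, and put $b=(1-\eta)t/(\bar\gamma+\eta)$. Consider the event that $C_1$ contains exactly $n+1$ jumps with $|z|>K$, and that they form a chain $\e$ with the following properties:
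\begin{itemize}
\item the first jump occurs before time $\eta t$, in the central unit cube of $C_1$;
\item the time increments satisfy $\tau_i\ge b\eta/n$ and $\sum_{i=1}^n\tau_i\le(1-\eta)t$;
\item the $i$-th space increment has length at most $\sqrt{\tau_i}/\eta$;
\item $g(\e)\prod|\beta z_i|>16x$.
\end{itemize}
The total displacement is at most $\sqrt{nt}/\eta=o(r)$, so these constraints keep the chain in $C_1$. The heat kernel between consecutive jumps is at least $1/C_\eta$, and between any two jumps it is at most $C_\eta n^{d/2}$. Omitting $j$ jumps therefore multiplies $g(\e)\prod|\beta z_i|$ by at most $(C_\eta n^{d/2}/K)^j$. The sum of these factors over all proper subchains is $o(1)$. Thus $|X_1|>3x$ on our event.

We now bound its probability. For $v\ge K^{n+1}$, the tail of the gamma distribution gives
$$
\nu^{\otimes(n+1)}\Big(\min|z_i|>K,\ \prod|z_i|>v\Big)\ge v^{-\alpha}\frac{\big(\alpha\log(v/K^{n+1})\big)^n}{n!}.
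$$
We use this with $v=16x/(\beta^{n+1}g(\e))$, for which $\log(v/K^{n+1})\sim\log x$. It remains to integrate $g(\e)^\alpha$. The $i$-th space increment contributes $\bar\kappa\tau_i^{\gamma-1}$, where $\bar\kappa\to\kappa$ as $\eta\to0$. After the substitution $\tau_i=bs_i/n$, the law of large numbers for the density above shows that the time increments contribute at least
$$
\tfrac12\Big((b/n)^\gamma\,\Gamma_\eta\,e^{\bar\gamma-\eta}\Big)^n.
$$
The probability that $C_1$ has no further jump with $|z|>K$ tends to $1$. Altogether,
$$
\Pp(|X_1|>3x)\ge\frac{x^{-\alpha}}{C_\eta}\bigg((1-\eta')\,\frac{ea\log x}n\Big(\frac{et}{\gamma n}\Big)^\gamma\bigg)^n\ge\frac{x^{-\alpha}}{C_\eta}\big((1-\eta')e^{1+\gamma}\big)^n,
$$
where $\eta'\to0$ as $\eta\to0$. With \eqref{jensen} and Step 1, this proves
\begin{equation}\label{size}
\log T^*(x)\sim(1+\gamma)\,n_x.
\end{equation}
Since $\alpha\log x_R\sim d\log R$, we obtain \eqref{tail1}.

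\medskip\noindent
\emph{Step 3: the structure of the event $|W|>x$.} Let $\widehat Y_j$ be the sum of the absolute values of the terms of \eqref{expand} for $Y_j$. Then $\Ee\widehat Y_j\le C$. Call a site $j$ \emph{heavy} if $\widehat Y_j>x_R^{1-2\varepsilon}\ell^{-d}$. Changing the signs of jumps does not change the set of heavy sites, and deleting a jump can only reduce it. The other sites contribute at most $x_R^{1-2\varepsilon}=o(hx)$ to $|W|$. Let $j_0$ be the lexicographically first heavy site, if there is one. Let $W^e$ be the value of $W$ after the jump $e$ is deleted.

Fix an integer $k\ge1$. We exclude four events.
\begin{itemize}
\item[$E_1$:] Two heavy sites are at distance more than $2r$.
\item[$E_2$:] Some jump $e$ with $|z|>K/2$ satisfies $|W^e|>hx$, and all sites which are heavy after its deletion lie within $15r$ of it.
\item[$E_3$:] Some site has more than $C_0r^d$ jumps within distance $13r$.
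\item[$E_4$:] For some site $j$ we have $|Y_j|\ge\frac12x(4r+1)^{-d}$, while $\Lambda_j$ contains fewer than $k$ jumps with $|z|>K'$.
\end{itemize}
We claim that, if the constant $C_0$ is large enough,
\begin{equation}\label{bad}
\ell^d\,\Pp(E_1)+\Pp(E_2)+\Pp(E_3)+\Pp(E_4)=o(U(x)).
\end{equation}
Note that $U(x)\ge x^{-\alpha}$ by \eqref{size}. Independence, Markov's inequality and the choice of $\varepsilon$ give
$$
\ell^d\,\Pp(E_1)\le C\ell^{5d}x_R^{-2+4\varepsilon}=o(x^{-\alpha}).
$$
If $|W|>hx$, there is a heavy site. Hence the Mecke formula and \eqref{potter} give
$$
\Pp(E_2)\le Cr^dK^{-\alpha}\,\Pp(|W|>hx)\le Cr^dK^{-\alpha}h^{-2}\,U(x).
$$
A Poisson tail bound gives $\Pp(E_3)\le\ell^de^{-r}$.

For $E_4$, take $p=\alpha-1/\log R$. Let $\zeta(z)=2\beta|z|$ for $|z|\le K'$, and $\zeta(z)=2\beta|z|/\log R$ otherwise. Then $m_p\le C\log K'$. If $\Lambda_j$ contains fewer than $k$ jumps with $|z|>K'$, then \eqref{major} holds for $Y_j$ with this $\zeta$, at the cost of a factor $(\log R)^k$. As $x^{-p}\le Cx^{-\alpha}$, \eqref{mom} yields
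$$
\Pp(E_4)\le\ell^dx^{-\alpha}\exp\big(C_k(\log\log R)^{3/\gamma}\big).
$$
By \eqref{size} this is $o(U(x))$, and \eqref{bad} is proved.

The definitions have three consequences.
\begin{itemize}
\item[(a)] Off $E_1$, if $|W-W^e|>x/2$, then $j_0$ exists and $e$ lies within $3r$ of it. Indeed, $|Y_j-Y_j^e|\le\widehat Y_j$, so $e$ must lie in $\Lambda_j$ for some heavy $j$.
\item[(b)] Off $E_1\cup E_2$, every jump with $|z|>K/2$ within $13r$ of $j_0$ satisfies $|W^e|\le hx$.
\item[(c)] Off $E_1\cup E_4$, if $|W|>x$, then at least $k$ jumps with $|z|>K'$ lie within $3r$ of $j_0$. Indeed, one of the at most $(4r+1)^d$ heavy sites has $|Y_j|\ge\frac12x(4r+1)^{-d}$.
\end{itemize}

\medskip\noindent
\emph{Step 4: dilation of one jump.} We need a way of choosing a jump which is almost unaffected by dilating it. For a jump $e=(s,y,z)$ put
$$
\pi_e=|z|^h\Big/\sum_{e'}|z'|^h,
$$
where the sum runs over all jumps $e'=(s',y',z')$ within $10r$ of $y$, including $e$. The sum of $\pi_e$ over a set of jumps of spatial diameter at most $10r$ is at most $1$. For $H\in[K/2,2K]$ define
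$$
\Psi_\pm(x,H)=\Ee\sum_e\pi_e\,\I\{|z|>H,\ \pm(W-W^e)>x\}.
$$
By \eqref{expand}, adding a jump $(s,y,z)$ changes $W$ by $z\,\Theta(s,y)$, where $\Theta$ does not depend on $z$. The Mecke formula therefore gives
$$
\Psi_\pm(x,H)=\iint ds\,dy\int_{|z|>H}\Ee\bigg[\frac{|z|^h}{|z|^h+\Sigma(y)}\,\I\{\pm z\,\Theta(s,y)>x\}\bigg]\nu(dz),
$$
with a random variable $\Sigma(y)\ge0$ which does not depend on $z$ either. Substituting $cz$ for $z$, we find
\begin{equation}\label{scale}
2^{-h}\,\Psi_\pm(x,K)\le c^\alpha\,\Psi_\pm(cx,cK)\le2^h\,\Psi_\pm(x,K),\qquad\tfrac12\le c\le2.
\end{equation}

Next we show that
\begin{equation}\label{sand}
\Pp\big(\pm W>(1+h)x\big)-o(U(x))\le\Psi_\pm(x,H)\le\Pp\big(\pm W>(1-h)x\big)+o(U(x)).
\end{equation}
Only jumps in the union of the cubes $\Lambda_j$ over all sites affect $W$. So the sum defining $\Psi_\pm$ is always at most $C\ell^d$. Off $E_1$ it is at most $1$, by (a). Off $E_1\cup E_2$ it vanishes unless $\pm W>(1-h)x$, by (a) and (b). With \eqref{bad}, this gives the upper bound.

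For the lower bound, suppose that $\pm W>(1+h)x$ and that no $E_i$ occurs. Let $\mathcal P$ be the set of jumps with $|z|>H$ within $13r$ of $j_0$. By (b), each $e\in\mathcal P$ satisfies $\pm(W-W^e)>x$. By (a), it lies within $3r$ of $j_0$. The denominator of $\pi_e$ is thus at most $\sum_{\mathcal P}|z'|^h+C_0r^d(2K)^h$. By (c),
$$
\sum_{e\in\mathcal P}\pi_e\ge1-C_0r^d(2K/K')^h=1-o(1).
$$
Since $\Pp(|W|>x)\le U(x)$, this proves \eqref{sand}.

Let $2/3\le x'/x\le3/2$. Use \eqref{sand} at the levels $x/(1-h)$ and $x'/(1+h)$, and compare these levels by \eqref{scale}. Then exchange the roles of $x$ and $x'$. We obtain, uniformly,
\begin{equation}\label{rv}
\Pp(\pm W>x')=(x'/x)^{-\alpha}\,\Pp(\pm W>x)+o(U(x)).
\end{equation}

\medskip\noindent
\emph{Step 5: reflection of jumps.} If $\varrho=1$, then $W\ge-\ell^d$, so $\Pp(W<-x)=0$. Let $|\varrho|<1$. By \eqref{bad} and \eqref{rv}, the event
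$$
E=E_1\cup E_2\cup E_3\cup E_4\cup\{(1-2h)x<|W|\le x\}
$$
has probability $o(U(x))$.

Let $\mathcal C$ consist of the $k$ jumps of largest modulus within $3r$ of $j_0$. Put $\mathcal C=\emptyset$ if $j_0$ does not exist or there are fewer than $k$ such jumps. The set $\mathcal C$ does not depend on the signs of the jumps. Given everything else, these signs are independent with mean $\varrho$. Changing signs in $\mathcal C$ partitions the configurations into orbits, and it changes probabilities by a factor of at most $((1+|\varrho|)/(1-|\varrho|))^k$. So the union of the orbits which meet $E$ has probability $o(U(x))$.

Take an orbit which avoids $E$ and contains a configuration with $|W|>x$. By (b) and (c), $\mathcal C$ has $k$ elements, and each satisfies $|W^e|\le hx$. Reflecting $e$ replaces $W$ by $2W^e-W$. This has the opposite sign, and its modulus exceeds $(1-2h)x$. It then exceeds $x$, because the orbit avoids $E$. By iteration, $|W|>x$ on the whole orbit, and $\sgn W\prod_{\mathcal C}\sgn z$ is constant there. The conditional mean of $\sgn W$ on the orbit thus has modulus $|\varrho|^k$. Consequently,
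$$
|\Pp(W>x)-\Pp(W<-x)|\le\big(|\varrho|^k+o(1)\big)U(x).
$$
As $k$ is arbitrary, we have in both cases
\begin{equation}\label{balance}
\Pp(\pm W>x)=w_\pm\,\Pp(|W|>x)+o(U(x)).
\end{equation}

\medskip\noindent
\emph{Step 6: comparison of $T$ and $T^*$.} Now let $x=x_R^{1+o(1)}$. Apply \eqref{markov} with a fixed $\theta$ that is small compared with $\varepsilon\delta$. It shows that the points $x'\notin\mathcal I$ contribute $o(1)$ to the supremum defining $T^*(x)$, whereas $T^*(x)\to\infty$. Choose $x'\in\mathcal I$ which attains the supremum up to a factor $1+o(1)$. By \eqref{potter}, $T^*(x')\le(1+o(1))T(x')$. Hence \eqref{rv} gives
$$
T(x'')=(1+o(1))\,T(x'),\qquad 2/3\le x''/x'\le3/2.
$$
If $x'/x\notin[2/3,3/2]$, moving $x'$ towards $x$ by the factor $3/2$ would give $T^*(x)\ge((3/2)^\delta-o(1))T^*(x)$, which is impossible. So we may take $x''=x$. It follows that $T(x)\sim T^*(x)$, that is, $\Pp(|W|>x)\sim U(x)$. Together with \eqref{balance} and finitely many applications of \eqref{rv}, this proves \eqref{tail2}.
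\end{proof}

\section{Proof and Extension of Theorem \ref{main}}\label{s3}

We first derive the main theorem from Theorem \ref{tail}. Write $F(v)=e^{iv}-1-iv$.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the translates of $[0,\ell)^d$ by $(\ell+2r)\Z^d$ which lie in $B_R$. Their number $n_R$ satisfies $n_R\ell^d\sim|B_R|$. The corresponding sums $W_1,\dots,W_{n_R}$ of the $Y_j$ are independent copies of $W$.

By \eqref{trunc}, $S_R$ differs from $\sum_jM(Q_j\cap B_R,\Lambda_j)$ by at most $C\beta R^de^{-r}$ in $L^1$. The number of cubes $Q_j$ which meet $B_R$ but belong to no block is at most $CR^d(r/\ell+\ell/R)\le R^{d-c}$, for some $c>0$. Apply \eqref{sum} to these cubes, with $p$ close to $\alpha$. We find that
\begin{equation}\label{blocks}
\frac1{\beta x_R}\Big(S_R-\sum_{i=1}^{n_R}W_i\Big)\longrightarrow0\quad\text{in probability},
\end{equation}
uniformly for bounded $\beta$.

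Now fix $\beta$. By \eqref{potter}, $U$ is continuous and decreases strictly from $\infty$ to $0$. Define $a_R$ by
\begin{equation}\label{aR}
n_R\,U(a_R)=1.
\end{equation}
Then $a_R^\alpha\sim|B_R|\,T^*(a_R)$. From \eqref{tail1} at $x_R$ and \eqref{potter}, we get $a_R=x_R^{1+o(1)}$. Then \eqref{tail1} at $a_R$ gives \eqref{norm}. In particular $a_R\ge x_R$ for large $R$.

By \eqref{tail2} and \eqref{potter}, for every $v>0$,
$$
n_R\,\Pp(\pm W>va_R)\to w_\pm v^{-\alpha},\qquad n_R\,\Pp(|W|>va_R)\le v^{-\alpha}(v\vee v^{-1})^\delta.
$$
We have $|F'(v)|\le|v|\wedge2$ and $1<\alpha-\delta<\alpha+\delta<2$. Integration by parts and dominated convergence yield
$$
n_R\,\Ee F(\theta W/a_R)\longrightarrow\psi_{w_+-w_-}(\theta).
$$
Since $\Ee W=0$, the characteristic function of $\sum W_i/a_R$ equals $(1+\Ee F(\theta W/a_R))^{n_R}$. In view of \eqref{blocks}, this proves \eqref{limit}.
\end{proof}

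\begin{remark}
(i) For Gaussian noise there is also a functional limit theorem in $t$, see \cite{HNV}. It has no analogue here when $\beta$ is fixed. Indeed, \eqref{norm} shows that $a_R(t_1)/a_R(t_2)\to0$ for $t_1<t_2$. So no common normalization gives non-degenerate limits at two different times.

(ii) The assumption $\varrho>-1$ enters only in Step 5. We do not determine the balance of the two tails for fixed $\beta$ and purely negative jumps. The linearity of \eqref{pam} is used throughout, and we make no claim about nonlinear coefficients.
\end{remark}

It remains to treat weak noise. In this regime the chains contribute additively to the characteristic exponent.

\begin{proof}[Proof of Proposition \ref{crit}]
Note that $\beta\to0$. Let $A=[0,\ell)^d$, $M=M(A,\R^d)$ and $x=\beta x_R$. By \eqref{blocks} and \eqref{trunc}, it suffices to prove that
\begin{equation}\label{goal}
\frac{x_R^\alpha}{|A|}\,\Ee F(\theta M/x)\longrightarrow\sum_{n\ge0}\frac{(d\lambda)^n}{n!}\,J_n(\alpha)\,\psi_{\varrho^{n+1}}(\theta),
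\end{equation}
with $J_n$ as in \eqref{J}. Constants may now depend on $\theta$ and on the sequence $\beta_R$. Put
$$
\varphi(v)=v^{q-1}\wedge v^{\alpha-2\delta-1},\qquad G(v)=|v|\,\varphi(|v|).
$$
Then $\varphi$ is increasing and concave, $|F|\le2G$ and $|F'(v)|\le2\varphi(|v|)$. Let $v(\e)=f_A(\e)\prod\beta z_i$. Define $w$ and $Z$ with $\zeta(z)=2\beta|z|$, so that $w(\e)=2^{|\e|}|v(\e)|$.

We first compute the contribution of single chains. Under $\nu^{\otimes(n+1)}$, the product of $n+1$ jump sizes has the law $(\alpha\log|z|)^n\,\nu_{\varrho^{n+1}}(dz)/n!$ on $\{|z|>1\}$. Let $H$ be $F(\theta\,\cdot)$ or $G$. A change of variables gives
\begin{equation}\label{chain}
x_R^\alpha\,\Ee\sum_{|\e|=n+1}H\Big(\frac{v(\e)}x\Big)
=\int f_A^\alpha\int\frac{H(z)}{n!}\Big(\alpha\beta^\alpha\log_+\frac{x_R|z|}{\beta^nf_A}\Big)^n\nu_{\varrho^{n+1}}(dz),
\end{equation}
where the outer integral is over the positions of the chain. Both $\beta^\alpha\log x_R$ and $\beta^\alpha\log(1/\beta)$ are bounded. Hence
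$$
\frac1{n!}\Big(\alpha\beta^\alpha\log_+\frac{x_R|z|}{\beta^nf_A}\Big)^n\le C^n\Big(1+\frac{|z|^\delta}{f_A^\delta}\Big).
$$
Since $\int G(z)(1+|z|^\delta)|z|^{-1-\alpha}dz<\infty$, the modulus of \eqref{chain} is at most
$$
C^{n+1}|A|\big(J_n(\alpha)+J_n(\alpha-\delta)\big).
$$
This is summable in $n$, also after multiplication by $2^{q(n+1)}$. Therefore
\begin{equation}\label{Gb}
\Ee\sum_\e G\big(w(\e)/x\big)\le C|A|\,x_R^{-\alpha}.
\end{equation}

Parametrize a chain by its times, its space increments and its last position divided by $\ell$. Then $f_A/g(\e)$ converges, almost everywhere and in $L^1$ of the last variable, to the indicator of the unit cube. Where this indicator equals $1$, the bracket in \eqref{chain} tends to $d\lambda$. By the generalized dominated convergence theorem, \eqref{goal} holds with $\sum_\e F(\theta v(\e)/x)$ in place of $F(\theta M/x)$.

It remains to show that this replacement costs $o(|A|x_R^{-\alpha})$ in expectation. The choice of $\varepsilon$ gives $(|A|/x_R)^q=o(|A|x_R^{-\alpha})$. In Lemma \ref{lem2} we now have $\sigma=O(\beta)$, and $\varphi(\sigma v)\le\sigma^{\alpha-2\delta-1}\varphi(v)$. Thus \eqref{spine} and \eqref{Gb} imply
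\begin{equation}\label{off}
\Ee\sum_\e\frac wx\,\varphi\Big(\frac{Z-w}x\Big)=o\big(|A|x_R^{-\alpha}\big),\qquad\Ee\,G(Z/x)\le C|A|x_R^{-\alpha}.
\end{equation}
Let $M^*=\sum_\e v(\e)$. From the identity $F(v+v')-F(v)-F(v')=(e^{iv}-1)(e^{iv'}-1)$ we get
$$
\Big|F(\theta M^*/x)-\sum_\e F\big(\theta v(\e)/x\big)\Big|\le C\sum_\e\frac wx\,\varphi\Big(\frac{Z-w}x\Big),
$$
which is negligible by \eqref{off}.

Finally, by \eqref{Vb} and \eqref{Vc}, the $L^q$ norm of $M-M^*$ given the jumps is at most $C\beta(|A|+Z)$. We also have $|M^*|\le Z$ and $|F(v+v')-F(v)|\le2|v'|\varphi(|v|)+2G(v')$. Use the inequality $\Ee\,G(X)\le G(\|X\|_q)$ conditionally on the jumps, and then $\Ee\,\varphi(Z/x)\le\varphi(C|A|/x_R)$. This gives
$$
\Ee\big|F(\theta M/x)-F(\theta M^*/x)\big|\le C\big(|A|/x_R\big)^q+C\beta\,\Ee\,G(Z/x)=o\big(|A|x_R^{-\alpha}\big).
$$
Hence \eqref{goal} holds, and the proposition follows.
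\end{proof}

\end{document}
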